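# Compact packings with three sizes of discs: a construction without computer algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernique, Hashemi and Sizova proved by computer that exactly 164 pairs $(r,s)$ allow a compact packing by discs of radii $1>r>s$. We construct 164 such pairs without pictures, polynomials or a program, using an angle count which makes the large discs fit automatically. We also shorten the combinatorial part of the converse. That part still depends on one numerical statement from the original proof, which we isolate but do not reprove.

## 1 Introduction

A packing of the plane by discs is *compact* if the segments joining the centers of tangent discs triangulate the plane. Kennedy [Ken06] showed that nine ratios of radii allow a compact packing with two sizes. For three sizes, Messerschmidt [Mes20] obtained a finite bound, and the exact answer is the following.

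**Theorem 1** ([FHS21]). *Exactly 164 pairs $(r,s)$ with $0<s<r<1$ allow a compact packing in which the radii are $1$, $r$ and $s$.*

The proof in [FHS21] turns angle sums into polynomials, computes resultants, and filters their roots with interval arithmetic and then with exact algebraic numbers. Existence is shown by 164 drawings, whose tangencies rest on these exact computations. We know of no other proof. Later work treats finiteness for any number of sizes [Mes21] and the extremal role of one of the 164 packings [Zha26].

We prove the following.

**Theorem 2.**

1. *Appendix A lists 164 distinct pairs, each allowing a periodic compact packing with three sizes.*
2. *Exactly 18 pairs allow such a packing in which no medium disc touches a small one.*
3. *If the numerical statement (N) of Section 8 holds, no pair outside the list allows a compact packing with three sizes.*

**This falls short of an independent proof of Theorem 1.** Parts 1 and 2 use no result of [FHS21], and their arithmetic can be checked with a pocket calculator. Statement (N), however, is a real part of the difficulty. Our only ground for it is the computation reported in [FHS21], which we have not rerun.

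Several ideas come from earlier work. Coronas and their angle sums are the tool of [Ken06], and the catalogue of [FHS21] told us which packings to look for. Circle packings on orbifolds go back to Thurston [Thu80], and Connelly and Pierre [CP19] suggested using orbifolds to produce compact packings. Our weights resemble the costs of the "orbifold shop" in [CDGT18]. What we add is the criterion of Proposition 1 and its systematic use.

Sections 2 and 3 give the notations and the strategy. Sections 4–6 construct the packings, Section 7 proves part 2, and Sections 8 and 9 prove part 3.

## 2 Notations

Discs of radii $1$, $r$, $s$ are *large*, *medium*, *small*. The *corona* of a disc is the cyclic word formed by the sizes of its neighbors, up to reversal. It is *proper* unless it consists of six discs of the same size as the central one. We write $\sigma/\rho$ for a small corona $\sigma$ and a medium corona $\rho$.

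If discs of radii $x,y,z$ are mutually tangent, the angle at the center of the first is
$$2\arcsin\sqrt{\frac{yz}{(x+y)(x+z)}}.\tag{1}$$
It depends only on $y/x$ and $z/x$, and increases strictly with each. A corona *closes* if its angles add up to $360^\circ$. Around a disc of radius $t$, the factors $11$ and $1t1$ span the angles
$$E(t)=2\arcsin\frac1{1+t},\qquad B(t)=2\arccos\frac t{1+t}.$$

Consider a proper corona over $\{1,t\}$ around a disc of radius $t<1$. Its angles are at least $60^\circ$, and not all equal to $60^\circ$, so it has at most five letters. The bounds $E,B<180^\circ$ exclude $11t$, $1tt$, $1t1t$, $1ttt$ and $1tttt$. Ten words remain, and each closes for one value of $t$.

| $c_0$ | $c_1$ | $c_2$ | $c_3$ | $c_4$ | $c_5$ | $c_6$ | $c_7$ | $c_8$ | $c_9$ |
|---|---|---|---|---|---|---|---|---|---|
| 11111 | 1111t | 111tt | 11t1t | 1111 | 11ttt | 1t1tt | 111t | 111 | 11tt |
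| .7013 | .6376 | .5452 | .5333 | .4142 | .3861 | .3492 | .2808 | .1547 | .1010 |

Kennedy's theorem states that $c_1,\dots,c_9$ are the ratios which allow a compact packing with two sizes.

The next lemma is a case of [Mes21, Section 4].

**Lemma 1.** *If $\sigma$ contains r, $\rho$ contains s, and one of them contains 1, then $\sigma$ and $\rho$ both close for at most one pair $(r,s)$.*

*Proof.* Given two such pairs, we may assume $\lambda=\max(r'/r,s'/s)>1$. Pass from $(r,s)$ to $(r',s')$ and apply (1). If only $s'/s$ equals $\lambda$, the angle sum of $\sigma$ strictly decreases. If only $r'/r$ does, that of $\rho$ strictly decreases. If both do, the sum strictly decreases for a word containing 1. ∎

## 3 Overall strategy

**Closing.** Two coronas fix $r$ and $s$, so the closing of a large corona looks like a third equation in two unknowns. It becomes automatic if the triangles are glued into a closed surface with a single large vertex. The angle there is what remains of the total angle once the other vertices are accounted for.

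**Constructions.** This argument gives 116 pairs. Of these, 110 come from one table of interchangeable pieces. The other 48 pairs come from regular polygons and from packings with two sizes.

**Converse.** One lemma on connectedness handles the cases in which two sizes never touch. Together with (N), it leaves only a few local arguments.

## 4 Closing the large corona

A *triangle* will have vertices colored by radii $x,y,z$ and sides $x+y$, $y+z$, $z+x$.

Any edge-to-edge tiling of the plane by such triangles, with matching colors, gives a compact packing. Indeed, the three discs at the vertices of a triangle are mutually tangent. None crosses the opposite side, because the other two cover that side. Each disc is therefore the union of its sectors in the incident triangles, and these sectors do not overlap.

We use one classical theorem [Thu80, Chapter 13]: *a closed connected Euclidean surface whose singularities are finitely many cone points with angles of the form $2\pi/m$, $m\in\mathbb N$, is the quotient of the plane by a discrete cocompact group of isometries.* In particular, a doubly periodic pattern of triangles can be laid out in the plane as soon as the angle at each vertex is $2\pi$.

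A *diagram* is a finite family of cyclic words, called *vertices*. Each vertex has a color, r or s, and an order $q\ge1$. We write it $(w)^q$, omitting $q=1$. The letters of $w$ are 1's and *labels*, with at least one label. Each label occurs once or twice in the whole family, and shared labels connect the family.

For an occurrence $u$ of a label, let $\bar u$ be its other occurrence, or $u$ itself if there is none. Let $u^+$ be the next occurrence of a label in the same word. The stretch from $u$ to $u^+$ is the *corner* of $u$. It is *open* if it contains a 1, and *closed* otherwise.

The cycles of the permutation $u\mapsto\overline{u^+}$ are the *faces*. We require each face to consist of open corners only, or of three closed corners, or of one closed corner. In practice, closed faces appear as three factors $ab,bc,ca$ or as one factor $aa$.

The *corona* of a vertex $(w)^q$ is obtained by replacing each $u$ with the color of the vertex containing $\bar u$, and repeating the result $q$ times. Set
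$$N=3\,\#\{\text{letters }1\}+\#\{\text{closed corners}\}-6\sum_{\text{vertices}}\frac1q,\tag{2}$$
where each $w$ is counted once.

**Proposition 1.** *Suppose that the coronas of a diagram close at $(r,s)$. Suppose it has one open face, or two open faces carrying the same triangles in the construction below, and put $n=N$ or $n=N/2$ accordingly. Assume that*

- *$n\in\{1,\frac32,2,3,6\}$, or*
- *$n\in\{4,5\}$ and some word contains 11.*

*Then these coronas occur in a periodic compact packing.*

*Proof.* Regard each occurrence $u$ as a side joining its vertex to that of $\bar u$.

Fill each face of three closed corners with a triangle. Fill each face of one closed corner with an equilateral triangle divided by its rotation of order 3. In an open face, put on each side a triangle with a large apex. In an open corner containing $j$ letters 1, insert between the two adjacent triangles a fan of $j-1$ triangles, each with two large vertices.

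Glue the side $u$ to the side $\bar u$, folding it at its midpoint if $u=\bar u$. The only free sides now join two large vertices. Fold each of them at its midpoint. We obtain a closed surface with one large vertex for each open face.

The total angle of the triangles is $\pi/3$ for each closed corner plus $\pi$ for each letter 1. A vertex of order $q$ has angle $2\pi/q$, because its corona closes. By (2), the large vertices share the remaining angle $N\pi/3$. Each therefore has angle $n\pi/3$.

In the first case this angle has the form $2\pi/m$. In the second case, we treat one free side in each open face differently, instead of folding it.

- If $n=5$, attach an equilateral triangle of side 2 divided by its rotation of order 3. This adds $\pi/3$ at the large vertex.
- If $n=4$, attach a whole equilateral triangle and glue its other two sides together. This adds $2\pi/3$, and creates a new large vertex of angle $\pi/3$.

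All cone angles now have the form $2\pi/m$. The surface is thus a quotient of the plane, and its triangles lift to the required tiling. ∎

## 5 Hubs and plugs

Choose a color $h\in\{\mathrm r,\mathrm s\}$, and let $y$ be the other one. Take a word $w^q$, intended as the corona of an $h$-disc, the *hub*. Cut $w$ into *blocks*, each consisting of a letter 1 and the run of other letters which follows it.

Replace each block by a *plug* from Table 1, with fresh labels each time. The extra vertices have color $y$, except for $(b)^6$ in the fourth line, which has color $h$. The vertices $(b)^6$, $(d)^6$ and $(df)^3$ have non-proper coronas, which always close.

**Table 1.** Plugs.

| Block | Labeled as | Extra vertices | Proper $y$-corona | Weight |
|---|---|---|---|---|
| $1$ | $1$ | | | 3 |
| $1h$ | $1a$ | | | 3 |
| $1hh$ | $1aa$ | | | 4 |
| $1hhh$ | $1aba$ | $(b)^6$ | | 5 |
| $1y$ | $1a$ | $(a1)^2$ | $1h1h$ | 3 |
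| | | $(a1b1)$ | $1h1y$ | 3 |
| | | $(a1)^3$ | $1h1h1h$ | 4 |
| | | $(a1bb1)$ | $1h1yy$ | 4 |
| | | $(a111)$ | $111h$ | 6 |
| | | $(a1b11)$ | $11h1y$ | 6 |
| $1yy$ | $1ab$ | $(bca1^k)$ | $1^khyh$ | $3k$ |
| | | $(bcca1^k)$ | $1^khyyh$ | $3k+1$ |
| | | $(bcde1),(efca1),(df)^3$ | $1hyyy$ | 4 |
| | | $(bcdca1),(d)^6$ | $1hyyyh$ | 5 |
| | | $(bc11),(ca11)$ | $11hy$ | 6 |
| | | $(bc1d1),(ca1e1)$ | $1hy1y$ | 6 |
| | | $(bcfde1),(egdca1)$ | $1hyyyy$ | 6 |
| | | $(bc1dd1),(ca1ee1)$ | $1hy1yy$ | 8 |
| $1yyy$ | $1abc$ | $(cebda1^k)$ | $1^khyhyh$ | $3k+3$ |
| | | $(ceebda1)$ | $1hyyhyh$ | 7 |
| $1yyyy$ | $1abcd$ | $(fbea1^k),(dgcf1^k)$ | $1^kyhyh$ | $6k$ |
| | | $(fbeea1),(dggcf1)$ | $1yhyyh$ | 8 |

**Lemma 2.** *The result is a diagram with one open face, and $N=(W-6)/q$, where $W$ is the total weight of the blocks of $w^q$.*

*Proof.* Follow the permutation $u\mapsto\overline{u^+}$ in each line of the table. The closed corners form faces of length 1 or 3. The open face which enters the plug by the first label of the block visits all its open corners and leaves by the last label. The plugs are thus visited in turn by a single open face.

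The weight is the contribution of the block and its extra vertices to (2). The hub contributes a further $-6/q$. ∎

For example, the plug $(bca1)$ on the block $1ab$ has the closed face $ab,bc,ca$ and one open corner, from $a$ to $b$. Its weight is $6+3-6=3$. Use it twice on a medium hub with corona 1r1ss1ss. Then $W=9$ and $n=3$, so 1rsr/1r1ss1ss gives a packing whenever both words close.

Tables 3–6 list 110 pairs $\sigma/\rho$ built in this way, together with their values of $n$. In each case Proposition 1 applies.

Six further pairs have the diagrams of Table 2, where subscripts give the colors.

**Table 2.** Other diagrams.

| $\sigma/\rho$ | Diagram | $n$ |
|---|---|---|
| 1rrsr/11srss | $(abdc1)_s\,(cbea11)_r$ | 3 |
| 1rrsr/1srrss | $(abdc1)_s\,(cbeea1)_r$ | 1 |
| 1rrs/11srssrs | $(abc1)_s\,(cde1)_s\,(efdbga11)_r$ | 3 |
| 1rrs/1srrssrs | $(abc1)_s\,(cde1)_s\,(effdbga1)_r$ | 1 |
| 1r1rr/1s1srs | $(ab1d1)_s\,(bca1d1)_r$ | 3/2 |
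| 11r1r/1r1s1s | $(a11b1)_s\,(b1e1c1)_r\,(c1d11)_s\,(d1a1f1)_r$ | 6 |

The first four have one open face, and the last two have two. In the fifth, each open face carries two triangles 1rs. In the sixth, each carries four triangles 1rs, one 1rr and one 11s.

## 6 Polygons and bands

Consider a regular $m$-gon with tangent discs of radius $x$ at its vertices. We use two operations.

- To *center* it, insert a disc tangent to all $m$ discs. Its radius is $x(1/\sin(\pi/m)-1)$.
- To *ring* it, insert a cycle of $m$ discs of radius $\gamma_mx$, each touching two consecutive outer discs. Their centers form a smaller regular $m$-gon.

Here $\gamma_m\in(0,1)$ is the root of $E+B=180^\circ+360^\circ/m$, which says that the angles close at the new vertices. In particular $\gamma_3=c_9$ and $\gamma_6=c_5$.

**Bands.** A *band* is a periodic strip of triangles between two parallel lines, whose boundary vertices are large and spaced 2 apart. Any two bands can be stacked alternately. Six values of $t$ have a band with radii $1$ and $t$.

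- For $c_8$ and $c_9$, center or ring a row of equilateral triangles.
- For $c_4$, center a row of squares.
- For $c_5$, take a double row of equilateral triangles. Replace a periodic family of disjoint hexagons by ringed hexagons, and center the inner ones.
- For $c_7$, two adjacent discs with corona $111t$ fill a rhombus of side 2. Take a row of these rhombi.
- For $c_3$, take a chain of discs with corona $11t1t$. Each has one large neighbor on one side of the chain and two on the other. Alternate the sides. Every large disc then touches three discs of the chain, which span $540^\circ-E-2B=180^\circ$, so the boundaries are straight.

Stacking gives $\binom62=15$ pairs.

**Shields.** Three mutually tangent discs with corona $111tt$, for $t=c_2$, fill an equilateral hexagon of side 2 with threefold symmetry. Its angles alternate between two values $\alpha,\beta$ with $\alpha+\beta=240^\circ$.

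Color the faces of the honeycomb properly with three colors. Use regular hexagons for the first color. Use the above hexagons for the other two, with $\alpha$ at the even vertices for one and at the odd vertices for the other. Every vertex has angle $120^\circ+\alpha+\beta=360^\circ$.

The regular hexagons can be filled with discs of radius $c_5$, or cut into triangles filled with discs of radius $c_8$ or $c_9$. This gives 3 pairs.

**Holes.** We now have packings with two sizes for all of $c_1,\dots,c_9$ except $c_1$ and $c_6$. These two come from the diagrams $(a1111)$ and $(a1bb1)$, with $n=6$ and $n=1$. Take $r=c_i$ and fill some holes.

- If the word of $c_i$ contains $11$, inscribe a disc in the holes 11r. This gives 8 pairs.
- If it contains $1t$, inscribe a disc in the holes 1rr. This gives 7 pairs.
- If it contains $tt$, center or ring the triangles rrr. This gives $4+4$ pairs.

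**Nested polygons.** Archimedean tilings give six more pairs.

| Tiling | Radius at its vertices | Operation | $\sigma/\rho$ |
|---|---|---|---|
| $4^4$ | 1 | ring, then center | rrrr/11rsr |
| $6^3$ | 1 | ring twice, then center | rrsss/11rssr |
| $3.12^2$ | 1 | ring the dodecagons, cut the inner ones into 6 squares and 12 triangles, center the squares | rrrr/11rrsr |
| $4.8^2$ | $r$ | center every face | rrrr/1r1rsr |
| $4.6.12$ | $r$ | center every face | rrrr/1rrrsr |
| $3.12^2$ | $r$ | ring the dodecagons, then center them | 1srrs/rrssrss |

**A double chain.** In the chain for $c_3$, choose the sides in the periodic order up, up, down, down. The boundary angles of the resulting strip alternate between $B$ and $360^\circ-B$. Scale this strip by $c_3$.

Now cut the band for $c_3$ along its chain. The new boundaries have the same side lengths and the same alternating angles, so the scaled strip can be inserted between them. We obtain a band for $(r,s)=(c_3,c_3^2)$, with coronas rrsrs/11rssr.

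Altogether we have $110+6+15+3+23+6+1=164$ constructions. Appendix A locates their radii and shows that the pairs are distinct. This proves part 1 of Theorem 2.

## 7 Separated sizes

The following lemma merges Lemmas 2 and 3 of [FHS21].

**Lemma 3.** *Let $x,y,z$ be the three sizes, in any order. Consider a compact packing which contains an $x$-disc and in which no $x$-disc touches a $z$-disc. Suppose that the corona of each $y$-disc touching an $x$-disc contains neither $z$ nor the factor $yyyy$. Then there is no $z$-disc.*

*Proof.* Call a $y$-disc *marked* if it touches an $x$-disc. Let $D$ be an unmarked $y$-disc with a marked neighbor $A$, and let $C,C'$ be the two discs forming a triangle with $A$ and $D$.

They are not $x$-discs, since they touch $D$. They are not $z$-discs, since they touch $A$. Thus $C',D,C$ form a factor $yyy$ in the corona of $A$. The next disc must be an $x$-disc, so $C$ is marked. Turning around $D$, we see that all its neighbors are marked.

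The set consisting of the $x$-discs, the marked discs and their neighbors is therefore closed under adjacency. It is the whole packing, and it contains no $z$-disc. ∎

**Proposition 2.** *If a compact packing has three sizes and no medium disc touches a small one, then $(r,s)$ is one of the 18 pairs given by bands and shields.*

*Proof.* By Section 2, both $r$ and $s$ belong to $\{c_0,\dots,c_9\}$, and each of these two sizes has a single proper corona.

If the corona of a large disc contains 1, cut it at these letters into sectors $1t^k1$. The angle of a sector is $60^\circ$ for $k=0$. Otherwise it is
$$2\arccos\frac1{1+t}+2(k-1)\arcsin\frac t{1+t}.$$
The word of $t$ must contain $111$ if $k=1$, must contain $11t$ if $k\ge2$, and must contain $t1t$ if $k\ge3$.

All the possible sectors are at least $60^\circ$. Hence the sectors containing a given size total either $360^\circ$ or at most $300^\circ$. The last column below lists the nonzero residues modulo $60^\circ$ of totals up to $300^\circ$.

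| $t$ | Sectors, in degrees | Nonzero residues |
|---|---|---|
| $c_0$ | 108 | 36, 48 |
| $c_1$ | 104.72, 150.55 | 15.3, 29.4, 30.6, 44.7 |
| $c_2$ | 99.34, 140.66 | 18.7, 20.7, 39.3, 41.3, 58.0 |
| $c_3$ | 139.29, 180, 220.71, 261.41, … | 19.3, 21.4, 38.6, 40.7 |
| $c_4$ | 90 | 30 |
| $c_5$ | 120 | none |
| $c_6$ | none | none |
| $c_7$ | 77.34, 102.66 | 17.3, 25.3, 34.7, 42.7, 52.0 |
| $c_8,c_9$ | 60 | none |

Two residues from different lines never add up to 60; they miss by at least $0.5$. So the total for each size is itself a multiple of $60^\circ$. This excludes $c_0$, whose word does not allow a large disc to be surrounded by discs of that size alone.

A large disc touching a disc of radius $c_1$ or $c_6$ has such a disc in every one of its triangles. Lemma 3 with $y=1$ excludes these two values.

Around a large disc touching a disc of radius $c_2$, the sectors of that size total $240^\circ$. If the other size is $c_3$, $c_4$ or $c_7$, the remaining $120^\circ$ can only be two triangles 111. Lemma 3 applies again.

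What remains is the 15 pairs from $\{c_3,c_4,c_5,c_7,c_8,c_9\}$, and $c_2$ paired with $c_5$, $c_8$ or $c_9$. ∎

This proves part 2 of Theorem 2.

## 8 The numerical statement

Call a small corona *mixed* if it contains both 1 and r. Set
$$\mathcal H=\{\text{11r, 1rr, rrr, rrss}\},\qquad \mathcal O=\{\text{1rss, 11rss, 1rrss, 1srss}\}.$$

**Statement (N).** Let a proper small corona $\sigma$, a proper medium corona $\rho$ and a proper large corona $\lambda$ close at the same pair $0<s<r<1$.

**(N1)** Suppose that a second proper small corona $\sigma'$ also closes. Then either $\{\sigma,\sigma'\}=\{\text{1srrs},\text{1s1ss}\}$, or both of the following hold:

- neither $\sigma$ nor $\sigma'$ is mixed;
- $\rho$ contains no 1, or $\lambda$ contains no r.

**(N2)** Suppose that $\sigma\notin\mathcal H\cup\mathcal O$ contains r, that $\rho$ contains s, and that one of them contains 1. Suppose also that $\sigma$ contains $x\mathrm ry$ whenever $\rho$ contains $x\mathrm sy$. Then, up to replacing $\rho$ by a word with the same angles, $\sigma/\rho$ is one of the following:

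- **(a)** one of the 123 pairs of Tables 3–7;
- **(b)** 11rr/1r1srs, 111rr/1r1srs, 1rr1s/1r1srs or rrsrs/1rssssr;
- **(c)** 1rsrs/1rr1ss, 11rr/11rrs, 1rr1s/11rrs, rrrrr/1rsrsr, rrrrs/11rssr, rrrss/11rssr, rrrs/11rssr or rrrs/1rssrssr.

The pairs in (b) give nothing new. The word 1r1srs closes exactly when 1rrrrs does, since both conditions say that the factor 1rs1 spans $180^\circ$. The pair rrsrs/1rssssr occurs in the double chain. By Lemma 1, cases (a) and (b) therefore force $(r,s)$ into our list.

Statement (N) is our reading of the computations in Sections 8 and 9 of [FHS21]. That paper reports 26 duplicate pairs of coronas without listing them. We account for them by 21 partial fillings of holes, the four pairs in (b), and the last pair in (c).

The statement only asserts that other combinations of coronas fail to close. It never requires certifying that three coronas close exactly at a common pair. We do not prove it here.

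## 9 The converse, assuming (N)

Consider a compact packing with three sizes. By Proposition 2, we may assume that a medium disc touches a small one. By connectedness, each size has a proper corona in the packing.

**Two proper small coronas.** If one of the small coronas is mixed, (N1) shows that 1srrs and 1s1ss both close. The second gives $s=c_6$, and the first then determines $r$. This is the last pair in the table of nested polygons.

If none is mixed, (N1) shows that no medium disc touches a large one. A small disc touching a large one has one of the ten coronas of Section 2, and none of them contains ssss. Lemma 3 with $(x,y,z)=(1,s,r)$ gives a contradiction.

From now on, there is a single proper small corona $\sigma$, and it contains r.

**The case $\sigma\in\mathcal H$.** The small discs lie, singly or in triples, in holes between three mutually tangent larger discs. Removing them leaves a compact packing with two sizes, so $r=c_i$ for some $i\ge1$.

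A hole 11r or 1rr requires the factor $11$ or $1t$ in the word of $c_i$. A hole rrr requires the factor $tt$, since otherwise non-proper medium coronas would propagate to the whole packing. We thus have one of the 23 pairs obtained by filling holes.

**The case $\sigma\in\mathcal O$.** Each of these words contains exactly one factor ss, flanked by 1 and r. Take a triangle of three small discs. All three have corona $\sigma$, because $\sigma$ has no factor sss. The outer neighbors of its three sides must then alternate between large and medium, which is impossible.

**The remaining cases.** If a medium corona in the packing contains $x\mathrm sy$, then $\sigma$ contains $x\mathrm ry$.

Some medium corona $\rho$ satisfies the hypotheses of (N2). This is clear if $\sigma$ contains 1. Otherwise small and large discs never touch. Lemma 3 with $(x,y,z)=(1,r,s)$ then shows that some medium disc touches both.

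Suppose that $(r,s)$ is not in our list. Then every such $\rho$ falls under (c). We exclude these cases by local arguments adapted from [FHS21, Lemma 5].

- *$\sigma=$ 1rsrs.* The factor srs forces a factor sss in a medium corona, and 1rr1ss has none.

- *$\sigma=$ 11rr or 1rr1s.* Every medium disc touching a small one has corona 11rrs. Such a disc lies in a triangle of medium discs, one side of which has a small outer neighbor. Both ends of that side have corona 11rrs, so the corona of the third vertex contains 1rr1. It cannot be 11rrs, so it is a proper corona over $\{1,r\}$. But the two equations give $r\approx0.299$ or $r\approx0.378$, and neither is a $c_i$.

- *$\sigma=$ rrrrr.* The factor rsr spans $108^\circ$, so a medium corona containing s must also contain 1. It is therefore 1rsrsr. Around the pentagon of medium discs surrounding a small disc, the outer neighbors of the sides must alternate between large and small. This is impossible.

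- *$\sigma=$ rrrrs, rrrss or rrrs.* Every medium disc touching both other sizes has corona 11rssr or 1rssrssr. The other word with the same angles as the latter, 1rsrsssr, would require srs in $\sigma$. Let such a disc $D$ have consecutive neighbors $L,M,S,S'$ of sizes $1,r,s,s$. In the corona of $S$, the disc preceding $M,D,S'$ is medium. So the corona of $M$ contains 1rsr, which neither word does.

This proves part 3 of Theorem 2. ∎

## A The 164 pairs

An entry of Tables 3–7 gives $1000r,\,1000s$, each with an error smaller than $1.5$. The entries were obtained by tabulating (1) and interpolating, not by certified machine arithmetic.

Each entry can be checked by a change of sign. By (1), the equation of $\sigma$ defines a continuous nondecreasing function $s=\varphi(r)$. The entry asserts that the angle sum of $\rho$ crosses $360^\circ$ along this graph, inside the stated box.

For example, 1r1r gives $s^2+(1+r)s=r$. The angle sum of 1111s is then $360.2^\circ$ at $r=0.529$ and $359.7^\circ$ at $r=0.531$, while $s$ stays between $0.290$ and $0.292$.

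In Tables 3–5 the hub is medium. Columns give $\sigma$ and rows give $\rho$, where X is the run of letters s in the block of the plug. Thus X is s for 1r1r, 1r1s, 1r1ss, 111r and 11r1s. It is ssss for 1rsrs, and ss otherwise. The hub has order 1 unless an exponent is shown.

**Table 3.** Plugs of weight 3 (41 pairs).

| $\rho$ | $n$ | 1r1r | 1r1s | 1rsr |
|---|---|---|---|---|
| 1rr1X | 1 | 235, 168 | 189, 117 | 284, 113 |
| 1rrr1X | 2 | 658, 331 | 547, 216 | 784, 240 |
| 111X | 3 | 230, 165 | 206, 124 | 254, 103 |
| 11r1X | 3 | 414, 249 | 365, 175 | 465, 166 |
| 1r1r1X | 3 | 751, 356 | 662, 237 | 847, 253 |
| 11X1X | 3 | 333, 215 | 266, 146 | 411, 151 |
| 1r1X1X | 3 | 581, 308 | 458, 198 | 729, 229 |
| 1X1X1X | 3 | 464, 268 | 333, 167 | 636, 208 |
| 11rr1X | 4 | 754, 357 | 668, 238 | 848, 253 |
| 1111X | 6 | 530, 291 | 485, 204 | 575, 194 |
| 111r1X | 6 | 807, 371 | 737, 248 | 883, 259 |
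| 11X11X | 6 | 667, 333 | 562, 219 | 788, 241 |
| 11X1X1X | 6 | 824, 375 | 643, 234 | |
| 11r1X1X | 6 | | 841, 262 | |
| 1r1X1X1X | 6 | | 949, 275 | |
| 1X1X1X1X | 6 | | 728, 247 | |

**Table 4.** Plugs of weight 4 (20 pairs).

| $\rho$ | $n$ | 1r1ss | 1rssr | 1rsss |
|---|---|---|---|---|
| 11X | 1 | | 78, 72 | 66, 57 |
| 1r1X | 1 | | 226, 182 | 175, 128 |
| 1X1X | 2 | | 417, 295 | 282, 181 |
| 1rr1X | 2 | | 605, 388 | 473, 254 |
| 1rrr1X | 3 | 776, 496 | | |
| 111X | 4 | | 415, 294 | 358, 213 |
| 11r1X | 4 | 491, 410 | 707, 432 | 596, 292 |
| (11X)² | 4 | 779, 497 | | |
| 11X1X | 5 | 463, 399 | 866, 496 | 644, 305 |
| 11rr1X | 5 | 836, 510 | | |
| 1X1X1X | 6 | 657, 464 | | |

**Table 5.** Plugs of weight 6 (29 pairs).

| $\rho$ | $n$ | 111r | 11r1s | 11rs | 11rsr | 1rs1s | 1rsrs |
|---|---|---|---|---|---|---|---|
| 11X | 3 | | | | | | 439, 299 |
| 1r1X | 3 | | | 189, 141 | | | 822, 468 |
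| 1rr1X | 4 | 320, 294 | | 413, 203 | 730, 545 | | |
| (1X)³ | 4 | 554, 352 | 756, 591 | 737, 254 | | | |
| 1rrr1X | 5 | 694, 376 | 839, 608 | 823, 264 | | | |
| 111X | 6 | | | 336, 186 | 500, 446 | 477, 401 | 865, 485 |
| 1X1X | 6 | | | 263, 166 | 618, 500 | 549, 425 | |
| 11r1X | 6 | 457, 331 | | 532, 225 | 794, 569 | 737, 478 | |
| 1r1r1X | 6 | 769, 387 | 880, 616 | 867, 268 | | | |
| (11X)² | 6 | 700, 377 | 840, 609 | 825, 264 | | | |

**Table 6.** Small hubs, all of order 1 (20 pairs).

| $\sigma/\rho$ | $n$ | Radii | $\sigma/\rho$ | $n$ | Radii |
|---|---|---|---|---|---|
| 11rr/1srrrs | 2 | 333, 225 | 1rr1s/11srrs | 4 | 724, 536 |
| 11rr/11srs | 3 | 250, 188 | 1rr1s/111srs | 6 | 788, 562 |
| 11rr/1r1rs | 3 | 261, 193 | 111rr/1srrrs | 5 | 712, 610 |
| 11rr/1rrrrs | 3 | 500, 286 | 111rr/1rrrrs | 6 | 792, 638 |
| 11rr/11srrs | 4 | 515, 290 | 11r1r/1s1s1s | 5 | 787, 635 |
| 11rr/1rr1rs | 5 | 674, 337 | 1rrr/1srrsrs | 1 | 514, 246 |
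| 11rr/111srs | 6 | 618, 322 | 1rrr/11srsrs | 3 | 690, 312 |
| 1rr1s/1srrrs | 2 | 602, 484 | 11rrr/1srsrs | 3 | 593, 509 |
| 1rr1s/11srs | 3 | 373, 364 | 1rrrr/1rsrrs | 2 | 566, 440 |
| 1rr1s/1rrrrs | 3 | 719, 535 | 1rrrr/11rsrs | 6 | 733, 546 |

**Table 7.** Diagrams of Table 2, nested polygons and the double chain (13 pairs).

| $\sigma/\rho$ | Radii | $\sigma/\rho$ | Radii |
|---|---|---|---|
| 1rrsr/11srss | 591, 427 | rrrr/11rsr | 217, 90 |
| 1rrsr/1srrss | 396, 309 | rrsss/11rssr | 386, 149 |
| 1rrs/11srssrs | 611, 197 | rrrr/11rrsr | 632, 262 |
| 1rrs/1srrssrs | 423, 148 | rrrr/1r1rsr | 620, 257 |
| 1r1rr/1s1srs | 692, 558 | rrrr/1rrrsr | 349, 145 |
| 11r1r/1r1s1s | 834, 651 | 1srrs/rrssrss | 552, 349 |
| | | rrsrs/11rssr | 533, 284 |

**Table 8.** Values of $s$ for bands, shields and holes (41 pairs). The values for holes follow from Descartes' circle formula, or equal $c_8r$ or $c_9r$.

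| $r$ | Bands and shields | 11r | 1rr | rrr | rrss |
|---|---|---|---|---|---|
| $c_1$ | | .1310 | .1128 | | |
| $c_2$ | $c_5,c_8,c_9$ | .1226 | .1003 | .0843 | .0551 |
| $c_3$ | $c_4,c_5,c_7,c_8,c_9$ | .1214 | .0986 | | |
| $c_4$ | $c_5,c_7,c_8,c_9$ | .1082 | | | |
| $c_5$ | $c_7,c_8,c_9$ | .1046 | .0765 | .0597 | .0390 |
| $c_6$ | | | .0705 | .0540 | .0353 |
| $c_7$ | $c_8,c_9$ | .0888 | .0587 | | |
| $c_8$ | $c_9$ | .0628 | | | |
| $c_9$ | | .0476 | .0235 | .0156 | .0102 |

**Distinctness.** The pairs of Table 8 differ from each other and lie outside all the boxes of Tables 3–7. Any two entries of Tables 3–7 differ by at least 3 in some coordinate, with four exceptions.

Three exceptions are $(823,264)$ and $(825,264)$, then $(839,608)$ and $(840,609)$, and finally $(847,253)$ and $(848,253)$. In each case, equality of the two pairs would give $E(r)+60^\circ=B(r)$ on comparing the medium coronas. With $p=1/(1+r)$, this reads
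$$\arcsin p+\arcsin(1-p)=60^\circ.$$
Strict convexity forces $p=\frac12$, that is, $r=1$.

The fourth exception is $(415,294)$ and $(417,295)$. Equality would give $E(r)=90^\circ$, hence $r=\sqrt2-1<0.4143$. This lies outside the box of the second entry.
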